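\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exam}[theor]{Example}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\U{{\mathcal U}}
\def\ba{{\mathbf a}}
\def\sp{{\rm sp}}
\def\gr{{\rm gr}}
\def\dd{{\rm d}}
\def\cont{{\rm cont}}
\def\Tr{{\rm Tr}}
\def\hatk{{\widehat k}}
\def\hatK{{\widehat K}}

\begin{document}
\title{Geometric spectrality, the different and test extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin and Zutler proved that a weakly cartesian normed algebra over a real valued field is geometrically spectral if it is spectral after one $p$-versal extension of the ground field. We give an intrinsic criterion for arbitrary seminormed algebras: a spectral algebra is geometrically spectral if and only if the completed residue fields at its Shilov points are almost tame. More precisely, the worst ratio $\gamma$ of the spectral seminorm to the tensor seminorm over all ground field extensions satisfies $\delta\le\gamma\le\delta^{1-1/p}$, where $\delta$ is the logarithmic different, and both bounds are sharp. We also determine all the extensions on which geometric spectrality can be tested. They form a strictly larger class than the $p$-versal ones. Both results yield criteria of geometric multiplicativity.
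\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $k$ be a real valued field of residual exponential characteristic $p$, and let $\cA$ be a commutative $k$-algebra with a non-archimedean seminorm $\|\ \|$. Put $|a|_\sp=\lim_n\|a^n\|^{1/n}$. In the terminology of Temkin and Zutler \cite{TZ}, the algebra is {\em spectral} if $\|\ \|=|\ |_\sp$, {\em spectrally multiplicative} if $|\ |_\sp$ is multiplicative, and {\em multiplicative} if both hold. It has one of these properties {\em geometrically} if $\cA_l=\cA\otimes_kl$, with the tensor seminorm, has it for every real valued extension $l/k$.

Poineau \cite{Poi} showed that over an algebraically closed field multiplicativity is always geometric, and Ben Yaacov \cite{BY} gave a second proof. General ground fields are treated in \cite{TZ}. There geometric spectral multiplicativity receives an intrinsic description, whereas geometric spectrality is reduced to a test: a weakly cartesian normed algebra is geometrically spectral if and only if $\cA_l$ is spectral for a {\em $p$-versal} extension $l/k$, see \cite[\S5.3]{TZ}. Such an extension contains approximate $p$-th roots of all elements of $k$, with a uniform precision. The criterion of geometric multiplicativity in \cite[\S5.4]{TZ} involves the same test.

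The model for this theory is geometric reducedness, about which two more things are known. First, a reduced algebra is geometrically reduced exactly when the residue fields at its generic points are separable, and this can be read off from differentials. Second, an extension detects geometric reducedness of all algebras exactly when it contains $k^{1/p}$. We prove normed versions of both statements, in all characteristics.

\subsection{Two invariants}\label{invsec}
For a seminormed ring $\cB$ let $\kappa(\cB)\in[0,1]$ be the largest number such that $\kappa(\cB)\|b\|\le|b|_\sp$ for all $b\in\cB$. Put
$$\gamma_{\cA/k}=\inf_{l/k}\kappa(\cA_l).$$
So $\cA$ is geometrically spectral if and only if $\gamma_{\cA/k}=1$.

The second invariant involves no base change. For a separable, possibly transcendental, extension $K/k$ of real valued fields, the {\em logarithmic different} $\delta_{K/k}\in[0,1]$ is the content (a multiplicative version of length) of the torsion submodule of $\Omega^{\log}_{K^\circ/k^\circ}$, see \cite{Tem} and \S\ref{diffsec}. For an inseparable extension we put $\delta_{K/k}=0$. The extension is {\em almost tame} if $\delta_{K/k}=1$. For a spectral algebra with Shilov boundary $\Gamma(\cA)$ we put
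$$\delta(\cA)=\inf_{x\in\Gamma(\cA)}\delta_{\cH(x)/\hatk}.$$

\subsection{Main results}
Our first main result, Theorem~\ref{mainth}, states that every spectral seminormed $k$-algebra satisfies
$$\delta(\cA)\le\gamma_{\cA/k}\le\delta(\cA)^{1-1/p}.$$
In particular, $\cA$ is geometrically spectral if and only if $\cH(x)/\hatk$ is almost tame for all $x\in\Gamma(\cA)$. Both bounds are attained, in equal and in mixed characteristic, see Example~\ref{sharpexam}. If ${\rm char}(k)=p$, then the upper bound is exactly the constant $\kappa(\cA_{k^{1/p}})$, see Theorem~\ref{charpth}. For finite extensions of a complete field, the equivalence of geometric spectrality and almost tameness is observed in \cite[\S3.6]{TZ}, see also \cite[\S6.3.6]{Tem}. What is new is the case of transcendental extensions and general algebras, together with the bounds.

Our second main result, Theorem~\ref{testth}, states that geometric spectrality of all seminormed $k$-algebras can be tested on $l$ if and only if $l/k$ is {\em locally $p$-versal}. This means that the precision of the approximate roots is uniform on each finite-dimensional family of sums $\sum_ic_i^pa_i$ with bounded cancellation. The condition is strictly weaker than $p$-versality, see Example~\ref{localexam}. No weak cartesianity is assumed, although removing that hypothesis is only a matter of completing. The resulting criteria of geometric multiplicativity are collected in Theorem~\ref{multth}.

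Several ingredients come from earlier work. We rely on the results of Gabber and Ramero \cite{GR} on cotangent complexes of valuation rings, and on Temkin's content. Controlling the normalization of a tensor product by comparing differents is a classical device, used for instance by Faltings \cite{Fal} and, for general valuations of height one, by He \cite[\S4]{He}. It leads to the lower bound. The upper bound needs a further estimate, which is the point of Lemma~\ref{keylem}. For test extensions we use Ben Yaacov's isometric embedding of a tensor product into an ultrapower \cite{BY}, and the idea from \cite[\S5.2]{TZ} of showing that $p$-th powers preserve orthogonality.

\subsection{Conventions}
Extensions of fields are real valued, and tensor products carry the tensor seminorm. Trivial valuations are allowed, and completeness is assumed only when stated. Algebra seminorms satisfy $\|1\|=1$. We write $\cA^\sp$ for $\cA/{\rm Ker}(|\ |_\sp)$ with the norm $|\ |_\sp$, and $\cM(\cA)$ for the Berkovich spectrum. The Gauss extension $k(t)$ with $|t|=r$ is denoted by $k_r$, and $d_{t/k}=\inf_{c\in k}|t-c|$. A field is {\em densely valued} if its value group is dense in $\mathbb R_{>0}$. Any field becomes densely valued after two suitable Gauss extensions.

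\section{Spectral constants}

\subsection{Almost orthogonality}
Vectors $e_1,\dots,e_n$ of non-zero seminorm are {\em $s$-orthogonal} if $\|\sum c_ie_i\|\ge s\max\|c_ie_i\|$ for all scalars $c_i$, and {\em orthogonal} if this holds with $s=1$. We use the following known facts.
\begin{itemize}
\item[(O1)] A finite-dimensional normed space on which all linear forms are bounded has an $s$-orthogonal basis for each $s<1$. The hypothesis is automatic if $k$ is complete. If $k$ is spherically complete, there is an orthogonal basis. See \cite[Propositions 2.3.3/4, 2.4.4/2 and 2.6.2/3]{BGR}.
\item[(O2)] Tensoring with a seminormed space preserves isometric embeddings, see \cite[Lemme 3.1]{Poi} or \cite[\S3.4]{TZ}. Hence, if the $e_i$ are $s$-orthogonal and the $w_i$ lie in any seminormed space, then
$$s\max_i\|w_i\|\|e_i\|\le\Big\|\sum_iw_i\otimes e_i\Big\|\le\max_i\|w_i\|\|e_i\|.$$
\item[(P)] If $k$ is algebraically closed, then $K\otimes_kl$ is multiplicative for all extensions $K/k$ and $l/k$, see \cite[Corollaire 3.14]{Poi} or \cite{BY}.
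\end{itemize}
By (O1) and (O2), a tensor product of normed spaces over a complete field is normed. For a seminorm $\nu$ on a $k$-vector space $V$, let $\nu_l$ be the tensor seminorm on $V_l$.

\begin{lem}\label{contlem}
Let $k$ be complete and $x\in V_l$. The function $\nu\mapsto\nu_l(x)$ is continuous for pointwise convergence of seminorms, and it commutes with suprema of pointwise bounded families.
\end{lem}
\begin{proof}
Given $s<1$, write $x=\sum v_i\otimes e_i$ with $s$-orthogonal $e_i\in l$. The function $\phi(\nu)=\max_i\nu(v_i)|e_i|$ has both properties, and $s\phi(\nu)\le\nu_l(x)\le\phi(\nu)$. Let $s$ tend to 1.
\end{proof}

\subsection{First properties}\label{firstsec}
Since $|b|_\sp=\inf_n\|b^n\|^{1/n}$, we have $\kappa(\cB)\ge c$ if and only if $\|b^n\|\ge c^n\|b\|^n$ for all $b$ and $n$. So $\kappa$ can only drop when a ring is enlarged isometrically, it is unchanged by completion, and its value on a filtered union is the infimum of its values on the terms. In particular, to compute $\kappa(\cA_l)$ we may complete $k$, $l$ and $\cA$.

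If $\cA$ is a subalgebra of a real valued field $K$ with ${\rm Frac}(\cA)=K$, then $\kappa(\cA_l)=\kappa(K_l)$. Indeed, $\cA_l\subseteq K_l$ is isometric, and clearing a denominator multiplies both seminorms by the same number. Completion and passage to fractions likewise have no effect on multiplicativity and spectral multiplicativity.

\subsection{The Shilov boundary}
Let $\cA$ be spectral. A {\em boundary} is a closed subset $B\subseteq\cM(\cA)$ such that $\|a\|=\max_{y\in B}|a|_y$ for all $a\in\cA$. The compact space $\cM(\cA)$ is a boundary by \cite[Theorems 1.2.1 and 1.3.1]{Ber}. The {\em Shilov boundary} $\Gamma(\cA)$ is the intersection of all boundaries. The first assertion below is known, see \cite{EM}. We obtain it along with the second one, by the smoothing argument familiar from the proof of \cite[Theorem 1.2.1]{Ber}.

\begin{prop}\label{shilovprop}
If $\cA$ is a spectral seminormed $k$-algebra, then $\Gamma(\cA)$ is a boundary, and for every extension $l/k$
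$$\kappa(\cA_l)=\inf_{x\in\Gamma(\cA)}\kappa(\cH(x)_l).$$
\end{prop}
\begin{proof}
We may assume that $k$ is complete. Put $\kappa=\kappa(\cA_l)$. Call a spectral $k$-algebra seminorm $\nu\le\|\ \|$ on $\cA$ {\em good} if
\begin{itemize}
\item[(a)] $\nu_l(z^n)\ge\kappa^n\nu_l(z)^n$ for all $z\in\cA_l$ and $n\ge1$, and
\item[(b)] $\nu=\max_{y\in B_\nu}|\ |_y$ for every boundary $B$, where $B_\nu=\{y\in B:|\ |_y\le\nu\}$.
\end{itemize}
The seminorm $\|\ \|$ is good. The infimum of a chain of good seminorms is good: (a) follows from Lemma~\ref{contlem}, and (b) from compactness of the sets $B_\nu$.

Let $\nu$ be good and $\nu(g)>0$, and consider the decreasing limit
$$\nu^g(a)=\lim_m\nu(ag^m)/\nu(g)^m.$$
By (b) and compactness, $\nu^g(a)$ is the maximum of $|a|_y$ over those $y\in B_\nu$ for which $|g|_y=\nu(g)$. So $\nu^g\le\nu$ is a spectral seminorm satisfying (b). The estimate in the proof of Lemma~\ref{contlem} gives $(\nu^g)_l(z)=\lim_m\nu_l(zg^m)/\nu(g)^m$. Applying (a) to $zg^m$, we see that $\nu^g$ is good. Note that $\nu^g(ag)=\nu^g(a)\nu(g)$.

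Fix $f\in\cA$ with $\|f\|>0$. The good seminorms with $\nu(af)=\nu(a)\|f\|$ for all $a$ form a set which contains $\|\ \|^f$ and is stable under $\nu\mapsto\nu^g$ and infima of chains. Take a minimal element $\nu$. Then $\nu^g=\nu$ whenever $\nu(g)>0$, so $\nu$ is multiplicative, and $\nu(f)=\|f\|$. For any boundary $B$, the closed sets $\{y\in B_\nu:|a|_y=\nu(a)\}$ with $\nu(a)>0$ have the finite intersection property, by (b) applied to products. A common point must equal $\nu$. Thus $\nu\in\Gamma(\cA)$.

The set of points of $\Gamma(\cA)$ satisfying (a) is closed by Lemma~\ref{contlem}, and we have just shown that it is a boundary. So it is all of $\Gamma(\cA)$. By \S\ref{firstsec}, this says that $\kappa(\cH(x)_l)\ge\kappa$ for all $x\in\Gamma(\cA)$. The opposite inequality for the infimum holds because $\|\ \|_l=\sup_{x\in\Gamma(\cA)}(|\ |_x)_l$ by Lemma~\ref{contlem}.
\end{proof}

\begin{cor}\label{harmless}
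Let $\cA$ be a seminormed $k$-algebra and $K/k$ an extension.

(i) If $F/k$ is an extension such that $\cA^\sp\otimes_kF$ is spectral, then $\kappa(\cA_F)=\kappa(\cA)$. This applies when $F=k_r$, and when $k$ is algebraically closed.

(ii) $\gamma_{\cA/k}=\kappa(\cA_{k^a})$.

(iii) $\kappa(K_r\otimes_{k_r}l)=\kappa(K\otimes_kl)$ for every $l/k_r$. In particular, $\gamma_{K_r/k_r}=\gamma_{K/k}$.
\end{cor}
\begin{proof}
The inequalities $\kappa(\cA)\|\ \|\le|\ |_\sp\le\|\ \|$ persist after tensoring with $F$. If the middle term stays spectral, it is bounded by the spectral seminorm of $\cA_F$, so $\kappa(\cA_F)\ge\kappa(\cA)$. In the two special cases of (i), Proposition~\ref{shilovprop} reduces the hypothesis to the case of a field $K$. There we use the isometric embedding $K\otimes_kk_r\subseteq K_r$ and (P), respectively. Claim (ii) follows from (i) by embedding $l$ into $l^a$. For (iii), apply \S\ref{firstsec} to the $k_r$-algebra $K\otimes_kk_r\subseteq K_r$, and note that any extension of $k$ embeds into an extension of $k_r$.
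\end{proof}

\section{The different}\label{diffsec}

\subsection{Content}
The {\em content} $\cont(M)\in[0,1]$ of a $K^\circ$-module is constructed in \cite[\S2.6]{Tem}. It is determined by three properties: $\cont(K^\circ/I)=\sup_{a\in I}|a|$, it is multiplicative in short exact sequences, and the content of a filtered union is the infimum of the contents. It follows that the content is preserved by base change to the valuation ring of any extension of $K$. If $k\subseteq K$ is densely valued, then modules killed by $k^{\circ\circ}$ have content 1.

\subsection{Logarithmic differentials}
A {\em log derivation} of $K/k$ with values in a $K^\circ$-module $M$ is a homomorphism $\partial\colon K^\times/k^\times\to M$ such that the map $a\mapsto a\partial a$, extended by $0\mapsto0$, is additive on $K^\circ$. The module $\Omega^{\log}_{K^\circ/k^\circ}$ is the target of the universal one. The next lemma allows us to work with usual differentials.

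\begin{lem}\label{loglem}
Let $K/k$ be a separable extension.

(i) $\delta_{K_r/k_r}=\delta_{K/k}$ for every $r>0$.

(ii) If $k$ is densely valued, then $\delta_{K/k}$ is the content of the torsion of $\Omega_{K^\circ/k^\circ}$.
\end{lem}
\begin{proof}
(i) We show that $\Omega^{\log}_{K_r^\circ/k_r^\circ}=\Omega^{\log}_{K^\circ/k^\circ}\otimes K_r^\circ$. Let $\partial$ be a log derivation of $K/k$ with values in a $K_r^\circ$-module. For $h\in K_r^\times$, the map $a\mapsto(a/h)\partial a$ is additive on $\{a\in K:|a|\le|h|\}$, as one sees by writing $a+b=a(1+b/a)$ with $|b|\le|a|$. By the same argument, an extension of $\partial$ to $K_r/k_r$ has to be given on polynomials $f=\sum a_it^i\ne0$ by
$$\partial f=\sum_i(a_it^i/f)\,\partial a_i.$$
Conversely, with this definition the additivity just noted gives
$$\partial(fg)=\sum_{i,j}\frac{a_ib_jt^{i+j}}{fg}(\partial a_i+\partial b_j)=\partial f+\partial g$$
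for $g=\sum b_jt^j$. So $\partial$ extends to $K_r^\times/k_r^\times$. For polynomials with $|f|\le|h|$, the expression $(f/h)\partial(f/h)=\sum_i(a_it^i/h)\partial a_i-(f/h)\partial h$ is additive in $f$, so we obtain a log derivation.

(ii) Fix $0\ne\pi\in k^{\circ\circ}$. For $a\in K^\times$ choose $c\in k$ with $|\pi|\le|ca|\le1$, and put $\partial a=(\pi/ca)\dd(ca)\in\Omega_{K^\circ/k^\circ}$. This is independent of $c$. It is a homomorphism, as one sees by taking $|ca|$ close to 1, and $a\partial a=\pi\dd a$ for $a\in K^\circ$. We get a map $\Omega^{\log}_{K^\circ/k^\circ}\to\Omega_{K^\circ/k^\circ}$ whose two compositions with the natural map equal $\pi$. So the natural map between the torsion submodules has kernel and cokernel killed by $k^{\circ\circ}$.
\end{proof}

\subsection{The cotangent complex}
Gabber and Ramero prove the following for any extension $K/k$ of valued fields, see \cite[Theorems 6.5.8 and 6.5.20]{GR}. The module $H_i(\mathbb L_{K^\circ/k^\circ})$ vanishes for $i>1$ and is torsion free for $i=1$. If $k$ is algebraically closed, then $\Omega_{K^\circ/k^\circ}$ is torsion free. In particular, $\mathbb L_{K^\circ/k^\circ}$ is concentrated in degree zero when $K/k$ is separable. For a non-trivially valued $k$ this has three consequences.
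\begin{itemize}
\item[(D1)] If $k\subseteq K\subseteq L$ and $L/K$ is separable, there is an exact sequence
$$0\to\Omega_{K^\circ/k^\circ}\otimes L^\circ\to\Omega_{L^\circ/k^\circ}\to\Omega_{L^\circ/K^\circ}\to0.$$
\item[(D2)] For separable $K/k$, the torsion of $\Omega_{K^\circ/k^\circ}$ depends only on the completions of $k$ and $K$. Indeed, for $0\ne\pi\in k^{\circ\circ}$ its $\pi$-torsion is $H_1(\mathbb L_{(K^\circ/\pi)/(k^\circ/\pi)})$.
\item[(D3)] If $k$ is separably closed and $K/k$ is separable, then $\Omega_{K^\circ/k^\circ}$ is torsion free. Indeed, $k$ is dense in $k^a$, so (D2) lets us pass to $Kk^a/k^a$.
\end{itemize}

\subsection{Duality}
Let $l/k$ be a finite extension such that either $k$ is complete, or $k$ is henselian and $l/k$ is separable. All linear forms on $l$ are bounded; in the second case this is because $\|\Tr_{l/k}\|\le1$. Fix a non-zero form $\lambda\colon l\to k$. Every form can be written as $x\mapsto\lambda(ax)$, and then its norm is $|a|\|\lambda\|$. If $\lambda'\colon l'\to l$ is a bounded $l$-linear form on an extension of $l$, then $\|\lambda\circ\lambda'\|=\|\lambda\|\|\lambda'\|$, because the argument can be rescaled by any element of $l$.

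\begin{lem}\label{duallem}
Let $K/k$ be any extension, and let $M\le\infty$ be the least constant such that the base change $\lambda_K\colon K_l\to K$ satisfies $|\lambda_K(x)|\le M|x|_\sp$. Then $\kappa(K_l)=\|\lambda\|/M$.
\end{lem}
\begin{proof}
From $|\lambda_K(x)|\le\|\lambda\|\|x\|$ we get $M\le\|\lambda\|/\kappa(K_l)$. For the converse assume that $M<\infty$. Let $(e_i)$ be an $s$-orthogonal basis of $l$, and let $(e'_i)$ be the dual basis for the pairing $\lambda(xy)$. The $i$-th coordinate form has norm $|e_i'|\|\lambda\|\le1/(s|e_i|)$. So the formula $x=\sum_i\lambda_K(xe'_i)e_i$ gives $s\|\lambda\|\|x\|\le M|x|_\sp$. Let $s$ tend to 1.
\end{proof}

\subsection{Extensions of degree $p$}
The results of this subsection are essentially known, compare \cite[\S6.3]{GR}. We prove them in the form we need. Let $k$ be henselian and densely valued. Assume that $p>1$, and let $l=k(t)$ be of degree $p$, with $d=d_{t/k}>0$. Let $f$ be the minimal polynomial of $t$. By a {\em disc} we mean a pair $(b,\pi)\in k\times k^\times$ with $|t-b|\le|\pi|$, and its {\em coordinate} is $u=(t-b)/\pi$. The infimum of $|\pi|$ over all discs is $d$.

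\begin{lem}\label{plem}
(i) The form $\lambda\colon l\to k$ which takes the coefficient of $t^{p-1}$ in the basis $1,t,\dots,t^{p-1}$ has norm $d^{1-p}$.

(ii) Let $I=\bigcup\pi^{-1}l^\circ$ and $J=\bigcup f'(t)\pi^{-p}l^\circ$, where the unions are over all discs. There is an isomorphism $\Omega_{l^\circ/k^\circ}\simeq I/J$ which sends $\dd u$ to $\pi^{-1}$ for every disc.

(iii) If $l/k$ is separable, then $\delta_{l/k}=|f'(t)|d^{1-p}=\|\Tr_{l/k}\|$.
\end{lem}
\begin{proof}
Let $\beta\in k^a$ have degree less than $p$. Its minimal polynomial stays irreducible over $l$, so all its conjugates are at the same distance from $t$. Their number is prime to $p$ and their mean lies in $k$, whence $|t-\beta|\ge d$. Therefore $|g(t)|\ge d^{p-1}$ for each monic $g\in k[X]$ of degree $p-1$. The polynomials $(X-b)^{p-1}$ show that this bound is optimal, and (i) follows.

For any disc, both coefficients of $t-\beta=\pi u+(b-\beta)$ are bounded by $\max(|\pi|,|t-\beta|)\le(|\pi|/d)|t-\beta|$. Factoring polynomials of degree less than $p$, we find that the coordinates of any $x\in l$ in the basis $1,u,\dots,u^{p-1}$ are bounded by $(|\pi|/d)^{p-1}|x|$. The rings $k^\circ[u]$ increase as $|\pi|$ decreases, and we see that their union contains $l^{\circ\circ}$. If $\widetilde l=\widetilde k$, the union is therefore $l^\circ$. Otherwise $[\widetilde l:\widetilde k]=p$, so $l$ has an orthonormal basis containing 1. Then some disc has $|\pi|=d$, and $l^\circ=k^\circ[u]$ for this disc.

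The minimal polynomial of $u$ is $\pi^{-p}f(b+\pi X)$. So $\dd u\mapsto\pi^{-1}$ identifies $\Omega_{k^\circ[u]/k^\circ}\otimes l^\circ$ with $\pi^{-1}l^\circ/f'(t)\pi^{-p}l^\circ$. These identifications are compatible, and (ii) follows by passing to the colimit. Finally, (iii) follows from (ii), (i) and Euler's formula $\Tr_{l/k}(x)=\lambda(f'(t)x)$.
\end{proof}

The wild inertia group is a $p$-group. So any finite Galois extension of a henselian field is a tower of a tame Galois extension followed by cyclic extensions of degree $p$. We call it a {\em standard tower}.

\begin{cor}\label{tracecor}
If $k$ is henselian and densely valued and $l/k$ is finite Galois, then $\delta_{l/k}=\|\Tr_{l/k}\|$. This number is 1 if $l/k$ is tame.
\end{cor}
\begin{proof}
Both sides are multiplicative in towers, so by Lemma~\ref{plem}(iii) we may assume that $l/k$ is tame. Then $\|\Tr_{l/k}\|=1$, since this holds for unramified extensions and for extensions of degree prime to $p$. By Lemma~\ref{duallem} with $K=l$, the ring $l\otimes_kl$ is spectral, so its diagonal idempotent $e$ has norm 1. As $k$ is densely valued, $\pi e\in l^\circ\otimes_{k^\circ}l^\circ$ for all $\pi\in k^{\circ\circ}$. This element kills the ideal of the diagonal and maps to $\pi\in l^\circ$. Hence $\pi$ kills $\Omega_{l^\circ/k^\circ}$.
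\end{proof}

\section{Geometric spectrality}

\subsection{The key lemma}
Under base change the differentials of a finite extension acquire both a kernel and a cokernel, and the spectral constant sees only the ratio of their contents. We show that the cokernel is too small to compensate for the kernel.

\begin{lem}\label{keylem}
Let $k\subseteq K$ be henselian and densely valued, let $l/k$ be finite Galois, and put $L=Kl$. Let $N$ be the kernel of $\Omega_{l^\circ/k^\circ}\otimes L^\circ\to\Omega_{L^\circ/K^\circ}$. Then
$$\kappa(K_l)=\delta_{l/k}/\delta_{L/K}\qquad\text{and}\qquad\cont(N)\le\kappa(K_l)\le\cont(N)^{1-1/p}.$$
\end{lem}
\begin{proof}
The ring $K_l$ is a product of copies of $L$. Its spectral seminorm is the maximum of their valuations, and its trace is the sum of their traces. So the equality follows from Lemma~\ref{duallem} and Corollary~\ref{tracecor}. Let $Q=Q_{l/k}$ be the cokernel of the map in the statement. Multiplicativity of the content gives
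$$\cont(N)=\kappa(K_l)\,\cont(Q).$$
This proves the first inequality, and reduces the second one to
\begin{equation}\label{Qeq}
\cont(Q_{l/k})^{p-1}\ge\delta_{l/k}/\delta_{L/K}.
\end{equation}
For an intermediate field $m$ there is an exact sequence $Q_{m/k}\otimes L^\circ\to Q_{l/k}\to Q_{l/m}\to0$, where $Q_{l/m}$ is formed with respect to $Km/m$. The right side of \eqref{Qeq} is multiplicative in towers. So it suffices to prove \eqref{Qeq} for each step of a standard tower.

If $l/k$ is tame, then so is $L/K$, and both sides are 1. If $L=K$, then $Q=0$. There remains the case when $l=k(t)$ and $L=K(t)$ are both of degree $p>1$. Lemma~\ref{plem}(iii) gives
$$\delta_{l/k}/\delta_{L/K}=(d_{t/K}/d_{t/k})^{p-1}.$$
Let $I$ and $I'$ be the fractional ideals of Lemma~\ref{plem}(ii) for $l/k$ and $L/K$. A disc over $k$ is also a disc over $K$, so $Q$ is a quotient of $I'/IL^\circ$. The latter module has content $d_{t/K}/d_{t/k}$, and \eqref{Qeq} follows.
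\end{proof}

\subsection{Main theorem}
We use the notation of \S\ref{invsec}.

\begin{theor}\label{mainth}
Let $k$ be a real valued field of residual exponential characteristic $p$.

(i) Let $K/k$ be an extension, and assume that it is separable or that $k$ is complete. Then $\delta_{K/k}=\delta_{\hatK/\hatk}$ and
$$\delta_{K/k}\le\gamma_{K/k}\le\delta_{K/k}^{1-1/p}.$$
If $p=1$, all these numbers equal 1.

(ii) Every spectral seminormed $k$-algebra satisfies $\delta(\cA)\le\gamma_{\cA/k}\le\delta(\cA)^{1-1/p}$.

(iii) A seminormed $k$-algebra $\cA$ is geometrically spectral if and only if it is spectral and $\cH(x)/\hatk$ is almost tame for every $x\in\Gamma(\cA)$.
\end{theor}
\begin{proof}
By Proposition~\ref{shilovprop}, $\gamma_{\cA/k}=\inf_{x\in\Gamma(\cA)}\gamma_{\cH(x)/\hatk}$ for spectral $\cA$. So (ii) and (iii) follow from (i).

We first prove the inequalities in (i). If $k$ is complete and $K/k$ is inseparable, then $K\otimes_kk^{1/p}$ is normed and not reduced, so $\gamma_{K/k}=0=\delta_{K/k}$. Assume that $K/k$ is separable. By Corollary~\ref{harmless}(iii) and Lemma~\ref{loglem}, we may assume that $k$ is densely valued and work with usual differentials. Henselization is ind-\'etale on valuation rings and preserves completions, so we may also assume that $k$ and $K$ are henselian.

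Put $R=(Kk^s)^\circ$. Let $l\subseteq k^s$ be finite Galois over $k$, and let $L=Kl$. By (D1), both $\Omega_{K^\circ/k^\circ}\otimes L^\circ$ and $\Omega_{l^\circ/k^\circ}\otimes L^\circ$ are submodules of $\Omega_{L^\circ/k^\circ}$, with quotients $\Omega_{L^\circ/K^\circ}$ and $\Omega_{L^\circ/l^\circ}$. Their intersection is the torsion module $N=N_l$ of Lemma~\ref{keylem}. Hence
$$N_l={\rm Ker}\big(\Omega_{K^\circ/k^\circ}\otimes L^\circ\to\Omega_{L^\circ/l^\circ}\big).$$
The modules $N_l\otimes R$ thus form a filtered family of torsion submodules of $\Omega_{K^\circ/k^\circ}\otimes R$. Their union is the kernel of the map to $\Omega_{R/(k^s)^\circ}$. The target is torsion free by (D3), so the union is the whole torsion submodule, and
$$\delta_{K/k}=\inf_l\cont(N_l).$$
On the other hand, $k^s$ is dense in $k^a$, so Corollary~\ref{harmless}(ii) gives $\gamma_{K/k}=\inf_l\kappa(K_l)$. The inequalities now follow from Lemma~\ref{keylem}. If $p=1$, then each $l/k$ is tame, so $\cont(N_l)=1$.

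It remains to compare $\delta_{K/k}$ with $\delta_{\hatK/\hatk}$. If $\hatK/\hatk$ is inseparable, then $\delta_{K/k}\le\gamma_{K/k}=\gamma_{\hatK/\hatk}=0$. Otherwise both extensions are separable, and we apply Lemma~\ref{loglem} and (D2).
\end{proof}

\subsection{Sharpness}
Neither bound can be improved, and $\gamma_{K/k}$ is not a function of $\delta_{K/k}$.

\begin{exam}\label{sharpexam}
Let $k$ be complete with $p>1$ and $|k^\times|=\mathbb R_{>0}$, and let $a\in k^\circ$ be such that $\widetilde a$ is not a $p$-th power in $\widetilde k$. In characteristic $p$ put $f=X^p-e^{p-1}X-a$, where $0<|e|<1$. In mixed characteristic assume that $\mu_p\subset k$ and put $f=X^p-a$. Let $l=k(\alpha)$ with $f(\alpha)=0$, and let $\varepsilon<1$ be the distance between distinct roots of $f$. Then $\delta_{l/k}=\varepsilon^{p-1}$. Lemma~\ref{keylem} with $K=l$ and Theorem~\ref{mainth} give $\gamma_{l/k}=\delta_{l/k}$.

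Now take $\pi\in k$ with $\varepsilon<\rho=|\pi|<1$. Give $L=l(t)$ the Gauss valuation of radius 1 in the coordinate $w=(t-\alpha)/\pi$, and let $K=k(t)\subset L$. The element $u=f(t)/\pi^p$ reduces to $\widetilde w^p$, so $k(u)$ is a Gauss extension of $k$. The element $\widetilde t=\widetilde\alpha$ has degree $p=[K:k(u)]$ over $\widetilde k(\widetilde u)$, so $K^\circ=k(u)^\circ[t]$. Thus $\Omega_{K^\circ/k^\circ}$ has generators $\dd t,\dd u$ and one relation $f'(t)\dd t=\pi^p\dd u$, whence
$$\delta_{K/k}=\max(\varepsilon^{p-1},\rho^p).$$
The residue degree of $L/K$ is $p$, so the spectral seminorm of $K_l=L$ is the valuation. The $K$-basis $(t-\alpha)^i$, $0\le i<p$, is orthonormal for the tensor norm. It is orthogonal for the valuation, with values $\rho^i$. So $\kappa(K_l)=\rho^{p-1}$. Since $L/l$ is a Gauss extension, Corollary~\ref{harmless}(i) over $l$ gives
$$\gamma_{K/k}=\rho^{p-1}.$$
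As $\rho$ runs over $(\varepsilon,\varepsilon^{1-1/p}]$, the different keeps the value $\delta=\varepsilon^{p-1}$, while $\gamma_{K/k}$ runs over $(\delta,\delta^{1-1/p}]$.
\end{exam}

\subsection{Positive characteristic}
In characteristic $p$ the base change to $k^{1/p}$ recovers the different exactly.

\begin{theor}\label{charpth}
If ${\rm char}(k)=p>1$ and $\cA$ is a spectral seminormed $k$-algebra, then $\kappa(\cA_{k^{1/p}})=\delta(\cA)^{1-1/p}$.
\end{theor}
\begin{proof}
By Proposition~\ref{shilovprop}, it suffices to prove that $\kappa(K\otimes_kk^{1/p})=\delta_{K/k}^{1-1/p}$ for complete fields $k\subseteq K$. Both sides are unchanged when $K/k$ is replaced by the completion of $K_r/k_r$. For the left side use Corollary~\ref{harmless}(i) and (iii), noting that $(k_r)^{1/p}$ is a Gauss extension of $k^{1/p}$. For the right side use Lemma~\ref{loglem}(i) and Theorem~\ref{mainth}(i). So we may assume that $k$ is densely valued. We may also assume that $K/k$ is separable, since otherwise both sides vanish. After applying Frobenius, the claim reads
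$$\kappa(K^p\otimes_{k^p}k)=\delta_{K/k}^{p-1}.$$

Consider a subfield $E=k^p(t_1,\dots,t_n)\subseteq k$ of degree $p^n$ over $k^p$. Put $E_i=k^p(t_1,\dots,t_i)$ and $F_i=K^p(t_1,\dots,t_i)$. By separability, $F=F_n$ equals $K^p\otimes_{k^p}E$. Apply Lemma~\ref{duallem} to the composition of the forms $E_i\to E_{i-1}$ from Lemma~\ref{plem}(i). This gives
$$\kappa(K^p\otimes_{k^p}E)=\rho_E^{p-1},\qquad\text{where}\quad\rho_E=\prod_{i=1}^n\frac{d_{t_i/F_{i-1}}}{d_{t_i/E_{i-1}}}.$$
It remains to show that $\inf_E\rho_E=\delta_{K/k}$.

Suppose that $M_0\subseteq M_1\subseteq M_2$ are fields with $M_2^p\subseteq M_0$, and $M_0$ is complete and densely valued. We claim that $\Omega_{M_1^\circ/M_0^\circ}$ is torsion free and that $\Omega_{M_1^\circ/M_0^\circ}\otimes M_2^\circ\to\Omega_{M_2^\circ/M_0^\circ}$ is injective. The first claim implies the second, because the map is injective after tensoring with $M_2$. The first claim then follows for finite $M_1/M_0$ by induction on the degree, using Lemma~\ref{plem}(ii) with $J=0$, and in general by passing to the colimit.

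In particular, $P=\Omega_{k^\circ/(k^p)^\circ}\otimes K^\circ$ and $P'=\Omega_{K^\circ/(K^p)^\circ}$ are torsion free. By separability $P\subseteq P'$, and $P'/P=\Omega_{K^\circ/k^\circ}$. The submodules
$$P_E=\Omega_{E^\circ/(k^p)^\circ}\otimes K^\circ\subseteq P,\qquad P'_E=\Omega_{F^\circ/(K^p)^\circ}\otimes K^\circ\subseteq P'$$
both have rank $n$. They are saturated, because $\Omega_{k^\circ/E^\circ}$ and $\Omega_{K^\circ/F^\circ}$ are torsion free. As $P=\bigcup_EP_E$, the torsion of $P'/P$ is the filtered union of the modules $P'_E/P_E$. The towers $(E_i)$ and $(F_i)$ filter $P_E$ and $P_E'$. By Lemma~\ref{plem}(ii), the map between the $i$-th graded pieces is an inclusion of fractional ideals, whose cokernel has content $d_{t_i/F_{i-1}}/d_{t_i/E_{i-1}}$. Hence $\cont(P'_E/P_E)=\rho_E$.
\end{proof}

\begin{rem}
For complete fields of characteristic $p$, analytic separability of $K/k$ in the sense of Ducros \cite[D\'efinition 1.6]{Duc} means that $\kappa(K\otimes_kk^{1/p})>0$. By the theorem, it is equivalent to $\delta_{K/k}>0$.
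\end{rem}

\section{Test extensions}
If $p=1$, all spectral algebras are geometrically spectral, and we declare every extension to be locally $p$-versal. Until \S\ref{multsec} we assume that $p>1$. In any seminormed $k$-algebra
\begin{equation}\label{frobeq}
\Big\|\Big(\sum_i x_i\Big)^p-\sum_ix_i^p\Big\|\le|p|\max_i\|x_i\|^p.
\end{equation}

\subsection{Locally $p$-versal extensions}
For an extension $l/k$ and $a\in k^\times$ put
$$\tau_l(a)=\inf_{b\in l}|a-b^p|/|a|\in[0,1].$$
For $\theta\in(|p|,1)$ and a tuple $\ba=(a_1,\dots,a_n)$ in $k$, let $S_\theta(\ba)$ be the set of non-zero sums
$$a=\sum_ic_i^pa_i\qquad\text{with}\quad c_i\in k\quad\text{and}\quad|a|\ge\theta\max_i|c_i^pa_i|.$$
Consider the condition
\begin{itemize}
\item[$({\rm V}_\theta)$] For every finite tuple $\ba$, the supremum of $\tau_l$ on $S_\theta(\ba)$ is less than 1.
\end{itemize}
We call $l/k$ {\em locally $p$-versal} if $({\rm V}_\theta)$ holds for all $\theta\in(|p|,1)$. It will turn out that one value of $\theta$ is enough.

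The condition $({\rm V}_\theta)$ holds for $l/k$ if and only if it holds for $\widehat l/\hatk$. Indeed, approximate the $a_i$ and the $c_i$ by elements of $k$ with relative error at most $\theta^2$. The new sum $a'$ satisfies $|a-a'|\le\theta|a|$, so $\tau_{\widehat l}(a)\le\max(\theta,\tau_l(a'))$.

\begin{rem}\label{versalrem}
Let us compare with \cite[\S5.1]{TZ}. There $|a|_{k/p}$ denotes $\inf_{c\in k}|a-c^p|$ if this exceeds $|pa|$, and 0 otherwise. The extension is $p$-versal if $|a|_{l/p}\le r|a|_{k/p}$ for a fixed $r<1$. It is {\em weakly $p$-versal} if $|a|_{l/p}<|a|_{k/p}$ whenever the latter is non-zero. The first condition implies that $\tau_l\le\max(r,|p|)$, and the second that $\tau_l(a)<1$ for all $a$. Conversely, if $|b^p|,|c^p|\le|a|$, then
$$|a-(c+b)^p|\le\max(|(a-c^p)-b^p|,|pa|).$$
So $l/k$ is $p$-versal if and only if $\sup_{k^\times}\tau_l<1$, and then it is locally $p$-versal. The same inequality, used with the tuple $(a,-1)$ and $\theta<|a|_{k/p}/|a|$, shows that a locally $p$-versal extension is weakly $p$-versal.
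\end{rem}

\subsection{Ultrapowers}
Without a uniform precision the argument of \cite{TZ} becomes circular. The precision depends on a finite set of scalars, these depend on an almost orthogonal basis, and the required quality of the basis depends on the precision. We avoid this by passing to a field over which orthogonal bases exist.

Assume in this subsection and the next one that $k$ is complete. Fix a non-principal ultrafilter $\U$ on $\mathbb N$. For a normed space $V$, let $V^\U$ be the space of bounded sequences in $V$ with the seminorm $\lim_\U\|v_m\|$, divided by its kernel. Then $k^\U$ is a real valued extension of $k$, and ultrapowers of spectral or multiplicative algebras are again such. Part (i) below is Ben Yaacov's embedding.

\begin{lem}\label{ultralem}
Let $V$ be a normed $k$-vector space.

(i) The map $V\otimes_kk^\U\to V^\U$ is an isometric embedding.

(ii) If $V$ is finite-dimensional, then $V\otimes_kk^\U$ has an orthogonal basis.
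\end{lem}
\begin{proof}
An $s$-orthogonal family in $V$ is $s$-orthogonal over $k^\U$ in both spaces. So the two norms agree up to a factor $s$ for every $s<1$, which proves (i). In (ii) the map is also onto, since a bounded sequence has bounded coordinates. If $k$ is trivially valued, use (O1). Otherwise choose $s_m$-orthogonal bases of $V$ with $s_m\to1$, and rescale them so that their norms lie in a fixed compact subset of $\mathbb R_{>0}$. They define an orthogonal basis of $V^\U$.
\end{proof}

The next lemma provides approximate roots. It is essential that they lie in $l\otimes_kk^\U$, and not only in $l^\U$.

\begin{lem}\label{rootlem}
Assume that $l/k$ satisfies $({\rm V}_\theta)$. Let $a=\sum_{i=1}^nc_i^pa_i$ with $a_i\in k$ and $c_i\in k^\U$, and let $\mu$ be a real number with $|a|\le\mu$ and $\theta\max_i|c_i^pa_i|<\mu$. Then there exists $y\in l\otimes_kk^\U$ with $\|a-y^p\|<\mu$.
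\end{lem}
\begin{proof}
We may assume that all $a_i$ are non-zero. Choose $\eta\in(\theta,1)$ with $\eta\max_i|c_i^pa_i|\le\mu$. For $x$ in $k^n$ or in $(k^\U)^n$ put
$$q(x)=\sum_ix_i^pa_i,\qquad N(x)^p=\max\big(|q(x)|,\ \eta\max_i|x_i^pa_i|\big).$$
By \eqref{frobeq}, any finite family of vectors $x^{(j)}$ satisfies
\begin{equation}\label{qeq}
\Big|q\Big(\sum_jx^{(j)}\Big)-\sum_jq(x^{(j)})\Big|\le\frac{|p|}{\eta}\max_jN(x^{(j)})^p.
\end{equation}
So $N$ is a norm on $k^n$, and $((k^\U)^n,N)$ is its ultrapower. Also $N(c)^p\le\mu$.

There is $r\in[\theta/\eta,1)$ such that every $x\in k^n$ admits $b\in l$ with $|q(x)-b^p|\le rN(x)^p$. Indeed, use $({\rm V}_\theta)$ if $q(x)\in S_\theta(\ba)$, and take $b=0$ otherwise. Choose $s<1$ with $s^p>r$, an $s$-orthogonal basis $m_1,\dots,m_n$ of $(k^n,N)$, and such an element $b_j$ for each $m_j$. Then $|b_j|\le N(m_j)$. Write $c=\sum z_jm_j$ with $z_j\in k^\U$, so that $N(z_jm_j)^p\le s^{-p}\mu$, and put $y=\sum b_j\otimes z_j$. We have
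$$a-y^p=\Big(q(c)-\sum_jz_j^pq(m_j)\Big)+\sum_jz_j^p\big(q(m_j)-b_j^p\big)+\Big(\sum_jz_j^pb_j^p-y^p\Big).$$
By \eqref{qeq}, the choice of the $b_j$ and \eqref{frobeq}, each of the three terms has norm at most $rs^{-p}\mu<\mu$.
\end{proof}

\subsection{Orthogonality of $p$-th powers}
Not every element of $k^\U$ has the form required in Lemma~\ref{rootlem}. We use Cramer's rule to produce a relation whose coefficients are close to such elements.

\begin{lem}\label{frobortho}
Assume that $l/k$ satisfies $({\rm V}_\theta)$, and let $\cA$ be a normed $k$-algebra such that $\cA_l$ is spectral. Then $\cA_{k^\U}$ is spectral, and the $p$-th powers of any orthogonal family $e_0,\dots,e_n\in\cA_{k^\U}$ are orthogonal.
\end{lem}
\begin{proof}
By Lemma~\ref{ultralem}(i), $\cB=\cA_l\otimes_kk^\U$ is spectral. So are its subrings $\cA_{k^\U}$ and $l\otimes_kk^\U$. Suppose that $e_0,\dots,e_n$ is a counterexample with minimal $n$, and put $x_i=e_i^p$. After renumbering, there is an element $z=x_0+\sum_{i\ge1}b_ix_i$ with $b_i\in k^\U$ and $\|z\|=\varepsilon\|x_0\|$, where $\varepsilon<1$. Here $n\ge1$, and $x_1,\dots,x_n$ are orthogonal by minimality. Choose $s<1$ with
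$$s^n>\varepsilon,\qquad s^{(p+1)n}>\theta.$$
Let $V\subseteq\cA$ be a finite-dimensional subspace with all $e_i\in V_{k^\U}$, and let $W$ be the span of the $p$-fold products of elements of $V$. Choose $s$-orthogonal $k$-bases $(v_j)$ of $V$ and $(w_h)$ of $W$.

{\em Step 1. A relation given by determinants.} By orthogonality, the tensor $\sum_\sigma{\rm sgn}(\sigma)x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)}$ has norm $\prod_{i\ge1}\|x_i\|$. Expand it in the basis $w_{h_1}\otimes\dots\otimes w_{h_n}$ and choose a term of maximal norm. Let $D$ be the determinant of the coordinates with the indices $h_1,\dots,h_n$ of this term, and put $C=s^{-n}\prod_i\|w_{h_i}\|^{-1}$. Then $D$ is an alternating form on $W_{k^\U}$, it is defined over $k$, and
$$|D(y_1,\dots,y_n)|\le C\prod_i\|y_i\|\quad\text{for all }y_i,\qquad|D(x_1,\dots,x_n)|\ge s^nC\prod_{i\ge1}\|x_i\|.$$
Put
$$\Delta_i=(-1)^iD(x_0,\dots,\widehat{x_i},\dots,x_n),\qquad M=C\prod_{i=0}^n\|x_i\|,\qquad\mu=\max_i|\Delta_i|\|x_i\|.$$
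Thus $\mu\ge s^nM$. The expression $\sum_i\Delta_ix_i$ is multilinear and alternating in $x_0,\dots,x_n$, so it does not change when $x_0$ is replaced by $z$. Therefore
\begin{equation}\label{releq}
\Big\|\sum_i\Delta_ix_i\Big\|\le\varepsilon M<\mu.
\end{equation}

{\em Step 2. Roots of the coefficients.} Write $e_i=\sum_jc_{ij}v_j$, so that $\|c_{ij}v_j\|\le s^{-1}\|e_i\|$. Put $x'_i=\sum_jc_{ij}^pv_j^p$. By \eqref{frobeq}, $\|x_i-x_i'\|\le|p|s^{-p}\|x_i\|$, and $|p|s^{-p}<s^n$ by the choice of $s$. So the determinants $\Delta'_i$ formed from the $x'_j$ satisfy
$$|\Delta_i-\Delta_i'|\|x_i\|\le|p|s^{-p}M<\mu.$$
By multilinearity, $\Delta'_i$ is a sum of terms $c^pa$ with $c\in k^\U$ and $a=\pm D(v_{j_1}^p,\dots,v_{j_n}^p)\in k$. Each term satisfies
$$|c^pa|\|x_i\|\le s^{-pn}M\le s^{-(p+1)n}\mu<\mu/\theta.$$
Apply Lemma~\ref{rootlem} to $\Delta'_i$ and the number $\mu/\|x_i\|$. We get $y_i\in l\otimes_kk^\U$ with $\|\Delta_i-y_i^p\|\|x_i\|<\mu$. In particular, $\max_i\|y_i\|^p\|e_i\|^p=\mu$.

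{\em Step 3. The contradiction.} Consider $x=\sum_iy_ie_i$ in $\cB=\cA_{k^\U}\otimes_{k^\U}(l\otimes_kk^\U)$. By (O2), $\|x\|^p=\mu$. On the other hand, $\|x^p-\sum_i\Delta_ix_i\|<\mu$ by \eqref{frobeq} and Step 2, so \eqref{releq} gives $\|x^p\|<\mu$. This is impossible, since $\cB$ is spectral.
\end{proof}

\subsection{Main theorem}
Condition (iv) below shows that local $p$-versality is necessary even if one only wants to test geometric multiplicativity of fields.

\begin{theor}\label{testth}
For an extension $l/k$ of real valued fields of residual characteristic $p>0$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $l/k$ is locally $p$-versal.
\item[(ii)] $({\rm V}_\theta)$ holds for some $\theta\in(|p|,1)$.
\item[(iii)] Every seminormed $k$-algebra $\cA$ such that $\cA_l$ is spectral is geometrically spectral.
\item[(iv)] Every geometrically spectrally multiplicative extension $K/k$ such that $K_l$ is multiplicative is geometrically multiplicative.
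\end{itemize}
\end{theor}
\begin{proof}
None of the conditions is affected by completion, so we may assume that $k$ is complete and that $\cA$ is normed. The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are immediate.

(ii)$\Rightarrow$(iii). Let $F/k$ be an extension and $0\ne x\in\cA_F\subseteq\cA_{F^\U}$. By Lemma~\ref{ultralem}(ii), $x=\sum z_ie_i$ with $z_i\in F^\U$ and an orthogonal family $(e_i)$ in $\cA_{k^\U}$. Lemma~\ref{frobortho} and (O2) give
$$\Big\|\sum_iz_i^pe_i^p\Big\|=\max_i|z_i|^p\|e_i\|^p=\|x\|^p.$$
Hence $\|x^p\|=\|x\|^p$ by \eqref{frobeq}. Iterating, we obtain $|x|_\sp=\|x\|$.

(iv)$\Rightarrow$(i). Suppose that $\tau_l$ tends to 1 along a sequence of sums $\sum_ic_{i,m}^pa_i\in S_\theta(\ba)$. We may assume that all $a_i$ are non-zero and, after rescaling, that $\max_i|c_{i,m}|=1$ for each $m$. The sequence defines an element $a=\sum c_i^pa_i\in k^\U$ with
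$$|a|\ge\theta\max_i|c_i^pa_i|>0,\qquad|a-b^p|\ge|a|\quad\text{for all }b\in l^\U.$$
The last condition says that $\widetilde a$ is not a $p$-th power in the graded reduction of $l^\U$. Here the graded reduction of a normed ring $\cB$ is $\widetilde\cB_\gr=\bigoplus_{r>0}\cB_{\le r}/\cB_{<r}$.

Fix $\rho$ with $|pa|<\rho<|a|$. For an extension $E/k^\U$, let $E(u)$ be the Gauss extension with $|u|=\rho$, and put
$$\cK_E=E(u)[t]/(t^p-a-u).$$
Give it the norm for which $1,t,\dots,t^{p-1}$ are orthogonal over $E(u)$ and $\|t^i\|=|a|^{i/p}$. Its graded reduction is $\widetilde{E(u)}_\gr[T]/(T^p-\widetilde a)$. If $E$ is $k^\U$ or $l^\U$, then $\widetilde a$ is not a $p$-th power in $\widetilde{E(u)}_\gr=\widetilde E_\gr(\widetilde u)$. So in these cases the reduction is a graded field and $\cK_E$ is a real valued field. Put $K=\cK_{k^\U}$. For any $F/k$, Lemma~\ref{ultralem}(i) and (O2) give isometric embeddings
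$$K_F=K\otimes_{k^\U}(k^\U\otimes_kF)\subseteq K\otimes_{k^\U}F^\U\subseteq\cK_{F^\U}.$$
Taking $F=l$, we see that $K_l$ is multiplicative.

Next let $F$ be algebraically closed, and choose $\alpha\in F^\U$ with $\alpha^p=a$. At any point of $\cM(\cK_{F^\U})$ we have $|(t-\alpha)^p-u|\le|pa|<|u|$. As $\widetilde u$ is not a $p$-th power in the graded reduction of $F^\U(u)$, the basis $(t-\alpha)^i$, $0\le i<p$, is orthogonal at this point, with values $\rho^{i/p}$. So the spectrum has a single point. It follows that $K/k$ is geometrically spectrally multiplicative.

Finally, consider $x=t\otimes1-\sum_ic_i\otimes a_i^{1/p}\in K\otimes_kk^a$. Since $1,t$ are orthogonal over $k^\U$, we have $\|x\|^p\ge|a|$. But $\|x^p-u\|\le|p||a|/\theta<|a|$ by \eqref{frobeq}, so $\|x^p\|<|a|$. Thus $K$ is not geometrically spectral, and (iv) fails.
\end{proof}

\begin{cor}\label{sphcor}
Assume that $\hatk$ is spherically complete, for example that $k$ is discretely or trivially valued. Then the conditions of Theorem~\ref{testth} hold if and only if $l/k$ is weakly $p$-versal, if and only if $\tau_l(a)<1$ for all $a\in k^\times$.
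\end{cor}
\begin{proof}
By Remark~\ref{versalrem}, it suffices to deduce $({\rm V}_\theta)$ from the last condition, and we may assume that $k$ is complete. Given a tuple $\ba$ in $k^\times$, define $q$ and $N$ as in the proof of Lemma~\ref{rootlem}, but with $\eta=\theta$. Choose an orthogonal basis $(m_j)$ of $(k^n,N)$. There exist $r\in[|p|/\theta,1)$ and $b_j\in l$ with $|q(m_j)-b_j^p|\le rN(m_j)^p$. For $c=\sum z_jm_j\in k^n$, the final computation of that proof gives $|q(c)-(\sum z_jb_j)^p|\le rN(c)^p$. Hence $\tau_l\le r$ on $S_\theta(\ba)$.
\end{proof}

\begin{exam}\label{localexam}
(i) Give $l=\mathbb F_p(x_1,y_1,x_2,y_2,\dots)$ the Gauss valuation with $|x_i|=1$ and $|y_i|=r_i<1$, where $r_i\to1$. Put $t_i=x_i^p+y_i$ and $k=\mathbb F_p(t_1,t_2,\dots)$. Then $k$ is trivially valued and $\widetilde k\subseteq\widetilde l^{\,p}$, so $l/k$ is locally $p$-versal by Corollary~\ref{sphcor}. It is not $p$-versal, because $\tau_l(t_i)=r_i$.

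(ii) Let $k$ be complete of characteristic $p$ with $[k:k^p]<\infty$. Then $k^\times=S_\theta(\ba)$ for a $\theta$-orthogonal basis $\ba$ of $k$ over $k^p$. So over such a field the $p$-versal extensions are the only test extensions.
\end{exam}

\subsection{Geometric multiplicativity}\label{multsec}
We conclude with the corresponding strengthening of the criterion in \cite[\S5.4]{TZ}.

\begin{theor}\label{multth}
Let $k$ be a real valued field, $\cA$ a multiplicative seminormed $k$-algebra, and $K$ the completed fraction field of $\cA^\sp$. Let $l/k$ be any locally $p$-versal extension. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\cA$ is geometrically multiplicative.
\item[(ii)] $\hatk$ is separably closed in $K$, and $K/\hatk$ is almost tame.
\item[(iii)] $\hatk$ is separably closed in $K$, and $\cA_l$ is spectral.
\end{itemize}
\end{theor}
\begin{proof}
By \S\ref{firstsec}, we may assume that $k$ is complete and $\cA=K$. By Theorems~\ref{mainth} and~\ref{testth}, each of (ii) and (iii) says that $k$ is separably closed in $K$ and $K$ is geometrically spectral.

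Let $F/k$ be finite, so that $K_F$ is normed. If (i) holds, then $K_F$ is a domain for all such $F$, and hence $k$ is separably closed in $K$. Conversely, assume (ii). Then the finite $K$-algebra $K_F$ is reduced and has connected spectrum, so it is a field. Its norm is spectral and $K$ is complete, so the norm is the valuation. Thus $K_{k^a}$ is multiplicative, and (i) follows by applying (P) to its fraction field.
\end{proof}

\end{document}
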